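# A short proof that connected sums with torus knots have large distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasudevan proved that the distortion of $T_{p,p+1}\# K$ is at least a universal constant times $p$, for every tame knot $K$. We give a short proof using the knot group. It shows that the distortion of $T_{p,q}\# K$ is at least $\min(p,q)/73$ for all coprime $p,q$.

## 1. Introduction

The *distortion* and the *conformal length* of a rectifiable simple closed curve $\gamma\subset\mathbb R^3$ are

$$
\delta(\gamma)=\sup_{a\ne b\in\gamma}\frac{d_\gamma(a,b)}{|a-b|},
\qquad
\lambda(\gamma)=\sup_{a\in\mathbb R^3,\ R>0}\frac{\operatorname{length}(\gamma\cap B(a,R))}{R}.
$$

Here $d_\gamma$ is arclength distance and $B(a,R)$ is the closed ball. All points of $\gamma\cap B(a,R)$ lie within arclength $2R\,\delta(\gamma)$ of any one of them, so

$$\lambda(\gamma)\le 4\,\delta(\gamma). \tag{1}$$

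The distortion of a knot type is the infimum of $\delta$ over its rectifiable representatives.

**Previous results.** Answering a question of Gromov [G], Pardon [P] proved that $\delta(T_{p,q})\ge \min(p,q)/160$. Other lower bounds are due to Gromov and Guth [GG], who defined conformal length, and to Blair, Campisi, Taylor and Tomova [BCTT].

Answering a question of Pardon, Vasudevan [V, Theorems 1.4 and 8.4] proved that the distortion and conformal length of $T_{p,p+1}\#K$ are at least $cp$, with $c>0$ independent of $p$ and $K$. To my knowledge this is the only previous proof. It develops a calculus of subsurfaces of the fibre surface, classifies incompressible surfaces in a product, and analyses the monodromy combinatorially. As noted in [V], for general $(p,q)$ that method would lose a factor depending on $p^{-1}\bmod q$ and $q^{-1}\bmod p$.

**Theorem.** *Let $2\le p<q$ be coprime and let $K$ be any tame knot. Every rectifiable curve $\gamma$ of knot type $T_{p,q}\#K$ satisfies*

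$$p\ \le\ \tfrac{21\sqrt3}{2}\,\lambda(\gamma)\ \le\ 42\sqrt3\;\delta(\gamma).$$

*In particular, $\delta(T_{p,q}\#K)\ge \min(p,q)/73$.*

Taking $q=p+1$ gives Vasudevan's main theorem in full; the case $p=1$ is trivial since $\delta\ge1$.

**What is new.** The main contribution is the proof. It uses no Seifert surfaces, surgery or general position, and it applies directly to rectifiable curves. The bound for all $(p,q)$, with no arithmetic loss, also appears to be new. When $K$ is trivial it improves Pardon's constant.

The idea is to follow a single free homotopy class: the generator $y$ of the torus knot group $\langle x,y\mid x^p=y^q\rangle$. Linear algebra shows that $y$ cannot be homotoped into the walls of a bisected box if they meet $\gamma$ in fewer than $p$ points. The relation $x^p=y^q$ then forces $y$ into exactly one of the regions cut out by the walls. If $\lambda(\gamma)$ is small, repeated bisection traps $y$ in arbitrarily small boxes, which is impossible.

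**Borrowed ideas.** Cutting boxes along walls that meet the knot in few points is Pardon's scheme [P], also used in [BCTT, V]. Lunel and de Mesmay [LM] interpret it as a consistent choice of a "big side" for each sphere; here the big side is the one into which $y$ can be homotoped. Lemma 1 is a variant of the theorem of Rost and Zieschang [RZ] that $T_{p,q}$ has meridional rank $\min(p,q)$. Cornwell [C] reproved that theorem with representations in which meridians fix hyperplanes, and we use the same device. Our pair of companion matrices is Levelt's construction of hypergeometric groups (see [BH]). The tree in Lemma 3 is the usual one from Bass–Serre theory [S].

## 2. Notation and standard facts

Fix $p,q,K,\gamma$ as in the Theorem. Thus $\gamma$ is the image of a polygonal $T_{p,q}\#K$ under a homeomorphism of $\mathbb R^3$. Put $X=\mathbb R^3\setminus\gamma$ and $\pi=\pi_1(X)$. Besides elementary algebraic topology, we use four textbook facts.

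**(F1) The knot group** [BZ, Chapters 3 and 7]. The group of $T_{p,q}$ is $G=\langle x,y\mid x^p=y^q\rangle$, with meridian

$$\mu=x^ry^s,\qquad\text{where } rq+sp=1 .$$

The group $\pi$ is the free product of $G$ and the group $G_K$ of $K$, amalgamated by identifying $\mu$ with a meridian of $K$. We call every conjugate of $\mu$ in $\pi$ a *meridian*.

**(F2) Tameness.** Every point of $\gamma$ has arbitrarily small open neighbourhoods $W$ such that $W\setminus\gamma$ is connected and $\pi_1(W\setminus\gamma)$ is generated by one meridian. This is clear for a polygon and is preserved by homeomorphisms of $\mathbb R^3$.

**(F3) Automorphisms of trees** [S, §I.6.4]. An automorphism of a tree that inverts no edge either fixes a vertex or acts as a nonzero translation on a bi-infinite line, but not both. In the second case the line is unique and is called the *axis*.

**(F4) Slicing.** If $h$ is a coordinate function and $Q\subset\mathbb R^3$ is compact, then

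$$\int_{\mathbb R}\big|\gamma\cap Q\cap\{h=t\}\big|\,dt\le \operatorname{length}(\gamma\cap Q).$$

This follows from the area formula, since $h$ is a 1-Lipschitz function of arclength.

**Definition.** A set $E\subset\mathbb R^3$ *carries* $g\in\pi$ if some loop in $E\setminus\gamma$ is freely homotopic in $X$ to a loop representing $g$.

A *box* is a product of three nondegenerate compact intervals. A *wall* of a box is a rectangular cross-section, parallel to a face, that cuts it into two boxes.

## 3. Three lemmas

**Lemma 1.** *No conjugate of $y$ lies in a subgroup of $\pi$ generated by fewer than $p$ meridians.*

*Proof.* Let $\zeta=e^{2\pi i/q}$. Let $A,B\in GL_p(\mathbb C)$ be the companion matrices of

$$t^p-1\qquad\text{and}\qquad (t-\zeta)(t-\zeta^2)\cdots(t-\zeta^p).$$

The second polynomial divides $t^q-1$, so $A^p=B^q=I$. Hence

$$\rho(x)=A^{-q},\qquad \rho(y)=B^{p}$$

defines a representation of $G$, and $\rho(\mu)=A^{-rq}B^{sp}=A^{-1}B$. Extend $\rho$ to $\pi$ by letting $G_K$ act through its abelianization $\mathbb Z$, with its meridian acting as $A^{-1}B$.

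The matrices $A$ and $B$ differ in only one column, so $A^{-1}B$ fixes a hyperplane of $\mathbb C^p$ pointwise. Every meridian therefore fixes a hyperplane pointwise, and any subgroup generated by fewer than $p$ meridians fixes a nonzero vector.

The eigenvalues of $\rho(y)$ are $\zeta^{jp}$ for $1\le j\le p$. None equals $1$, since $j<q$ and $\gcd(p,q)=1$. So no conjugate of $y$ fixes a nonzero vector. ∎

**Lemma 2.** *Let $D$ be a wall of a box $Q$, with $\partial D\cap\gamma=\emptyset$. If $Z=\partial Q\cup D$ meets $\gamma$ in fewer than $p$ points, then $Z$ does not carry $y$.*

*Proof.* The set $Z$ consists of three discs glued along the circle $\partial D$. The $n<p$ points of $Z\cap\gamma$ lie in the interiors of these discs. Take a basepoint on $\partial D$.

The fundamental group of a punctured disc has a generating set with one loop for each puncture, freely homotopic to an arbitrarily small circle around that puncture. By van Kampen's theorem, $\pi_1(Z\setminus\gamma)$ is generated by $n$ such loops. By (F2), each represents a power of a meridian in $\pi$. Now apply Lemma 1. ∎

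**Lemma 3.** *Let $Z\subset\mathbb R^3$ be a compact polyhedron that meets $\gamma$ in a finite set and does not carry $y$. Then exactly one component of $\mathbb R^3\setminus Z$ carries $y$.*

*Proof.* Choose a retraction $f:O\to Z$ of an open neighbourhood of $Z$ in $\mathbb R^3$, and put

$$U=\{u\in O:\ \text{the segment } [u,f(u)] \text{ misses }\gamma\},\qquad V=X\setminus Z .$$

These sets are open and $Z\setminus\gamma\subset U\subset X$, so $X=U\cup V$. Any loop in $U$ slides along the segments into $Z\setminus\gamma$. Hence $U$ does not carry $y$.

*The tree.* Let $\tilde U,\tilde V$ be the preimages of $U,V$ in the universal cover $\tilde X$. Form a bipartite graph $\Gamma$ with one vertex for each component of $\tilde U$ and one for each component of $\tilde V$. Each component of $\tilde U\cap\tilde V$ gives an edge, joining the two components that contain it. In the Mayer–Vietoris sequence

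$$0=H_1(\tilde X)\to H_0(\tilde U\cap\tilde V)\xrightarrow{\ \partial\ } H_0(\tilde U)\oplus H_0(\tilde V)\to H_0(\tilde X)=\mathbb Z\to0,$$

the map $\partial$ is the cellular boundary map of $\Gamma$. So $\Gamma$ is a tree.

The deck group $\pi$ acts on $\Gamma$. It preserves the two types of vertex, so it inverts no edge. The loops in the free homotopy class of $g\in\pi$ are exactly the projections of paths from some $\tilde a\in\tilde X$ to $g\tilde a$. Therefore:

> $(*)$ A component $C$ of $U$ or of $V$ carries $g$ if and only if $g$ fixes a vertex of $\Gamma$ lying over $C$.

In particular $\mu$ fixes a vertex, because by (F2) the set $V$ contains a small meridian loop near any point of $\gamma\setminus Z$.

*The element $y$ fixes a vertex.* Suppose not. By (F3), $y$ has an axis $L$, which is also the axis of $y^q=x^p$. Then $x$ fixes no vertex either. Its axis is the axis of $x^p$, namely $L$. So $x$ and $y$ both translate $L$, by signed amounts satisfying $p\tau_x=q\tau_y\neq0$. It follows that $\mu=x^ry^s$ translates $L$ by

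$$r\tau_x+s\tau_y=\frac{rq+sp}{p}\,\tau_y=\frac{\tau_y}{p}\ne0 .$$

This contradicts (F3), since $\mu$ fixes a vertex.

*The fixed vertex is unique.* By $(*)$, $y$ fixes no vertex over $U$. If it fixed two vertices, it would fix the path between them, and that path contains a vertex over $U$. So $y$ fixes exactly one vertex, and this vertex lies over $V$.

By $(*)$, exactly one component of $V=(\mathbb R^3\setminus Z)\setminus\gamma$ carries $y$. Hence exactly one component of $\mathbb R^3\setminus Z$ does. ∎

## 4. Proof of the Theorem

Put $N=\frac{3\sqrt3}{2}\lambda(\gamma)$. By (1), it suffices to show that $p\le 7N$. Suppose instead that $7N<p$.

Call a box *good* if its interior carries $y$ and each of its six closed faces meets $\gamma$ in at most $N$ points. A sufficiently large cube centred at the origin is good.

**Claim.** *Every good box $Q$ has a wall across the middle third of a longest side such that one of the two resulting boxes is good.*

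Let $\ell$ be the length of a longest side. Let $D_t$, for $t\in J$, be the walls perpendicular to that side across its middle third, so that $J$ is an interval of length $\ell/3$. The box $Q$ lies in a ball of radius $\sqrt3\,\ell/2$, so (F4) gives

$$\int_J|\gamma\cap D_t|\,dt\le\operatorname{length}(\gamma\cap Q)\le \frac{\sqrt3\,\ell}{2}\,\lambda(\gamma)=N\cdot\frac{\ell}{3}.$$

Thus $|\gamma\cap D_t|\le N$ for a set of $t$ of positive measure. Since $\gamma\cap\partial Q$ is finite, we can choose such a wall $D$ with $\partial D\cap\gamma=\emptyset$.

The set $Z=\partial Q\cup D$ meets $\gamma$ in at most $7N<p$ points. By Lemma 2 it does not carry $y$, and so neither does its subset $\partial Q$. Now apply Lemma 3 twice.

- Applied to $\partial Q$, it shows that $\mathbb R^3\setminus Q$ does not carry $y$, because the interior of $Q$ does.
- Applied to $Z$, it then shows that the interior of one of the two smaller boxes carries $y$.

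Each face of that box is either $D$ or a subset of a face of $Q$. So that box is good, which proves the Claim.

Iterating the Claim gives good boxes $Q_0\supset Q_1\supset\cdots$. Each step multiplies a longest side by at most $2/3$, so every three steps multiply the maximum side length by at most $2/3$. The boxes therefore shrink to a point $a$.

The point $a$ has a neighbourhood $W$ such that $\pi_1(W\setminus\gamma)$ is trivial (if $a\notin\gamma$) or generated by one meridian (if $a\in\gamma$, by (F2)). For large $k$ we have $Q_k\subset W$, so $W$ carries $y$. Since $p\ge2$, this contradicts Lemma 1. ∎

**Remark.** In Vasudevan's case $q=p+1$, permutations can replace the matrices of Lemma 1. Here $\mu=xy^{-1}$. Send $x$ to the cycle $(1\,2\,\cdots\,p)$ and $y$ to the cycle $(1\,2\,\cdots\,p{+}1)$, and extend over $G_K$ as before. Every meridian goes to a transposition, and fewer than $p$ transpositions cannot generate a group acting transitively on $p+1$ letters.
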